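\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newcommand{\C}{\mathsf C}
\newcommand{\M}{\mathsf M}
\newcommand{\Fact}{\mathsf{Fact}}
\newcommand{\Moore}{\mathsf{Moore}}
\newcommand{\ord}[1]{\langle #1\rangle}
\newcommand{\ta}{\mathtt a}
\newcommand{\tb}{\mathtt b}
\newcommand{\td}{\mathtt d}

\begin{document}

\title{Simplicial monoids of arbitrary Moore length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"ohm proved that truncation is an equivalence between certain simplicial monoids of Moore length 1 in a monoidal category and relative categories of monoids. We extend this to every Moore length $l$, with $2l$-truncated simplicial monoids taking the place of relative categories. For small categories, and for bimonoids in any symmetric monoidal category, we show moreover that truncation at degree $l$ is fully faithful. No inverses, antipodes, cancellation or cocommutativity are assumed. In contrast with groups, for $l\geq 2$ truncation at degree $l+1$ is not an equivalence, even for ordinary monoids.
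\end{abstract}

\maketitle

\section*{Introduction}

A simplicial group whose Moore complex has length $l$ is determined by its terms of degree at most $l$. For $l=1$ these terms amount to a crossed module, and for $l=2$ to a 2-crossed module. The theory for all $l$ is due to Conduch\'e \cite{Con} and to Carrasco and Cegarra \cite{CC}. Bourn \cite{Bourn} studied Moore normalization in semi-abelian categories. These include the category of cocommutative Hopf algebras \cite{GSV}, and those of cocommutative Hopf monoids under suitable exactness hypotheses \cite{SZ}. Simplicial cocommutative Hopf algebras of Moore length 2 were described by Emir \cite{Emir}. For non-cocommutative Hopf algebras, Emir and Paseka \cite{EP} related simplicial objects to braided crossed modules.

All of this uses inverses. The results without inverses that we know of concern length 1. Patchkoria \cite{Pat} treated Schreier internal categories of ordinary monoids. B\"ohm \cite{I,II,III} treated monoids in a monoidal category $\C$, relative to a class $\mathcal S$ of spans. By \cite[Theorem 3.1]{III}, simplicial monoids of Moore length 1 are equivalent to relative categories of monoids, provided that certain canonical morphisms $y_{(n,k)}$ and $q_n$ are invertible and two spans belong to $\mathcal S$. A higher dimensional theory is proposed in the introduction of \cite{I}. Our aim is to extend her theorem to every Moore length.

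In a simplicial group of Moore length $l$, a simplex of degree above $l$ is determined by its faces. For monoids this fails as soon as $l\geq2$; see Example \ref{ex:exotic}. So a different argument is needed.

In Section \ref{sec:fact} we write a simplicial monoid as an ordered monoidal product of the terms of its Moore complex. In the two main examples, we show that faces do determine a simplex from degree $2l$ on.

Section \ref{sec:inv} deals with the degrees between $l$ and $2l$. Although nothing is assumed to have an inverse, most components of a product of two degenerate Moore elements turn out to be invertible. This gives enough cancellation to recover the product from its faces.

The main result is Theorem \ref{thm:main} in Section \ref{sec:main}. Its first part holds in any monoidal category. It says that truncation at degree $2l$ is an equivalence, under a regularity condition which is satisfied in the setting of \cite[Theorem 3.1]{III}. B\"ohm's equivalence is a restriction of the case $l=1$.

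The second part concerns the two families of examples in \cite{I,II,III}: small categories, and bimonoids in a symmetric monoidal category. Here regularity is automatic, so only the invertibility of $y_{(n,k)}$ is assumed, and truncation at degree $l$ is fully faithful. We describe its image by extendability to degree $2l$, rather than by a closed list of Peiffer type identities. The degree $2l$ is optimal for $l=1$ and $l=2$. We do not determine the optimal degree for $l\geq3$.

\section{Factorized simplicial monoids}\label{sec:fact}

Let $(\C,\otimes,I)$ be a monoidal category. Composition is denoted by juxtaposition. For morphisms $f,f'$ into a monoid with multiplication $m$ and unit $u$, we put $f*f':=m(f\otimes f')$. For $r\leq\infty$, an \emph{$r$-truncated simplicial monoid} $S$ has monoids $S_n$ for $n\leq r$, and monoid morphisms $\theta^*:S_n\to S_k$ depending functorially on the monotone maps $\theta:[k]\to[n]$. Faces and degeneracies are denoted by $\partial_i$ and $\sigma_i$.

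Put $\ord n:=\{1,\dots,n\}$. Subsets $A\subseteq\ord n$ correspond to the monotone surjections
\[
\alpha_A:[n]\to[\,|A|\,],\qquad i\mapsto |A\cap\ord i|.
\]
We write $B<A$ if the largest element of the symmetric difference $A\triangle B$ lies in $A$. Fix an integer $l\geq1$. A \emph{letter} of degree $n$ is a subset of $\ord n$ with at most $l$ elements. A \emph{string} is a finite sequence of letters of the same degree. The string of all letters of degree $n$, in decreasing order, is denoted by $v(n)$.

The next definition is modelled on the decomposition of a simplicial group in \cite{Con,CC}; see also \cite{Ant}.

\begin{definition}\label{def:fact}
Let $l\leq r\leq\infty$. An object of $\Fact^l_r(\C)$ is an $r$-truncated simplicial monoid $S$, with monoid morphisms $\iota:N_k\to S_k$ for $0\leq k\leq l$ and $e:N_k\to I$ for $1\leq k\leq l$, subject to (a) and (b) below. For a letter $A$ and a string $v=A_1\dots A_t$ we write
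\[
s_A:=\alpha_A^*\iota,\qquad N_v:=N_{|A_1|}\otimes\dots\otimes N_{|A_t|},\qquad s_v:=s_{A_1}*\dots*s_{A_t},
\]
and $P_n:=N_{v(n)}$.
\begin{itemize}
\item[(a)] $\partial_i\iota=ue:N_k\to S_{k-1}$ for $1\leq i\leq k\leq l$.
\item[(b)] $s_{v(n)}:P_n\to S_n$ is invertible for all $n\leq r$.
\end{itemize}
A morphism $f$ is a morphism of truncated simplicial monoids together with monoid morphisms $N_k\to N'_k$ compatible with $\iota$ and $e$. Their monoidal products are denoted by $f_v:N_v\to N'_v$.
\end{definition}

By (a), $\theta^*s_A$ is \emph{trivial}, that is, equal to $ue$, whenever $\alpha_A\theta$ misses a positive value. Thus $\partial_ns_A$ is trivial if $n\in A$. For $0<i<n$, the morphism $\partial_is_A$ is trivial if $i,i+1\in A$; otherwise it is $s_{\bar A}$, where $\bar A$ arises by merging the positions $i$ and $i+1$. The degeneracy $\sigma_i$ inserts a gap at position $i+1$, and so it preserves the order of letters.

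\begin{example}\label{ex:Bohm}
Let $\mathcal S$ be a monoidal admissible class of spans in $\C$, in the sense of \cite{I}. For a simplicial monoid $S$, one defines in \cite{III} $S_n^{(0)}:=S_n$, and $S_n^{(k+1)}$ as the $\mathcal S$-relative pullback of the unit of $S_{n-1}^{(k)}$ along the induced face $\partial_{n-k}^{(k)}:S_n^{(k)}\to S_{n-1}^{(k)}$. Its projections $p:S_n^{(k+1)}\to S_n^{(k)}$ and $p_I:S_n^{(k+1)}\to I$ are jointly monic monoid morphisms. One says that $S$ has \emph{Moore length $l$} if these pullbacks exist and the unit $I\to S_n^{(n)}$ is invertible for all $n>l$.

Let $\Moore^l_{\mathcal S}(\C)$ be the full subcategory of the simplicial monoids of Moore length $l$ for which all morphisms
\begin{equation}\label{eq:y}
y_{(n,k)}:=p*\sigma^{(k)}_{n-k-1}:S_n^{(k+1)}\otimes S_{n-1}^{(k)}\to S_n^{(k)},\qquad 0\leq k<n,
\end{equation}
are invertible. For such an $S$ put $N_k:=S_k^{(k)}$ and $e:=p_I$, and let $\iota$ be the composite of the projections $p$. Then (a) holds by construction. Iterating \eqref{eq:y} expresses $S_n^{(k)}$ as the ordered product over the letters containing $\{n-k+1,\dots,n\}$. Indeed, the two factors in \eqref{eq:y} account for those of these letters which do, and do not, contain $n-k$. The case $k=0$ is (b). Simplicial morphisms lift uniquely to the relative pullbacks. So we obtain a fully faithful functor
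\begin{equation}\label{eq:emb}
\Moore^l_{\mathcal S}(\C)\to\Fact^l_\infty(\C).
\end{equation}
\end{example}

Let $S\in\Fact^l_r(\C)$. For a string $v=A_1\dots A_t$ of any degree $n$, and for $\theta:[k]\to[n]$ with $k\leq r$, put
\[
\theta_v:=(\alpha_{A_1}\theta)^*\iota*\dots*(\alpha_{A_t}\theta)^*\iota:N_v\to S_k .
\]
This makes sense also for $n>r$. For $n\leq r$ it is equal to $\theta^*s_v$.

For letters $B<A$ we define a string $v(B,A)$. If $B=\emptyset$, it is $A\,\emptyset$. Otherwise it is the decreasing list of all letters $C\subseteq A\cup B$ with $C\geq B$, followed by $\emptyset$.

\begin{definition}\label{def:reg}
For $r\geq2l$, an object $S$ of $\Fact^l_r(\C)$ is \emph{regular} if the following conditions hold.
\begin{itemize}
\item[(c)] For letters $B<A$ with $A\cup B=\ord n$, there is a morphism $\rho_{B,A}$ such that $s_B*s_A=s_{v(B,A)}\rho_{B,A}$.
\item[(d)] For every $n\geq0$, the morphisms $\theta_{v(n)}:P_n\to S_k$, for all $k<2l$ and all $\theta:[k]\to[n]$, are jointly monic.
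\end{itemize}
\end{definition}

Both conditions refer to the $2l$-truncation only. The morphism $\rho_{B,A}$ is unique: by (b), $s_{v(B,A)}$ is a monomorphism, split by applying $e$ to the missing factors. For arbitrary letters $B<A$ we define $\rho_{B,A}$ by renumbering $A\cup B$ in increasing order.

A \emph{collection step} replaces two adjacent letters $AA$ of a string by $A$, or two adjacent letters $BA$ with $B<A$ by $v(B,A)$. This imitates Hall's collection process \cite{Hall}.

\begin{lemma}\label{lem:collect}
Let $S\in\Fact^l_r(\C)$, with $r\geq 2l$, satisfy {\rm(c)}. For every string $v$ of any degree $n$ there is a morphism $\nu_v:N_v\to P_n$ such that
\[
\theta_{v(n)}\nu_v=\theta_v\qquad\text{for all }\theta:[k]\to[n],\ k\leq r.
\]
It is built from the multiplications and units of the monoids $N_k$, and from the morphisms $\rho_{B,A}$ with $A,B\subseteq\ord n$, by a recipe independent of $S$.
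\end{lemma}

\begin{proof}
A collection step from $v$ to $v'$ induces a morphism $N_v\to N_{v'}$, using either a multiplication or $\rho_{B,A}$. Its composite with $\theta_{v'}$ is $\theta_v$. In the first case this holds because $(\alpha_A\theta)^*\iota$ is multiplicative. In the second case it follows by applying $(\alpha_{A\cup B}\theta)^*$ to the identity in (c). If no step is possible, then the string is strictly decreasing, and it is mapped to $P_n$ by inserting units. So it remains to see that collection terminates.

The steps applied to $\emptyset\,\emptyset$ and $\emptyset\, A$ do not change the sequence of non-empty letters, and only finitely many of them can be made in succession. Erasing $\emptyset$, we are reduced to the following claim. Over a finite totally ordered alphabet, there is no infinite sequence of moves of these three kinds:
\begin{itemize}
\item[-] replace $BB$ by $B$;
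\item[-] replace $BA$, where $B<A$, by $v'B$, where all letters of $v'$ exceed $B$;
\item[-] delete the first letter of the string.
\end{itemize}
We use induction on the size of the alphabet. The number of occurrences of the least letter $B$ never increases. Once it is constant, the string has the form $v_0Bv_1\dots Bv_t$ with fixed $t$. The segment $v_t$ undergoes only moves over the smaller alphabet, so it stabilizes. From then on the same applies to $v_{t-1}$, and so on.
\end{proof}

We call the pair $(\C,\mathcal S)$ \emph{standard} in the following two cases.
\begin{itemize}
\item[-] $\C$ is the category of spans over a fixed set, and $\mathcal S$ is the class of all spans in $\C$. Monoids are small categories with the given set of objects.
\item[-] $\C$ is the category of comonoids in a symmetric monoidal category $\M$, and $\mathcal S$ consists of the spans $(f,f')$ for which $(f\otimes f')\delta$ is a comonoid morphism. Monoids are bimonoids in $\M$. For $\M=\mathsf{Set}$ they are ordinary monoids.
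\end{itemize}

In both cases we can compute with elements. In the second case fix a comonoid $X$. An \emph{element} of a comonoid $Y$ is a comonoid morphism $X\to Y$. An element of $Y_1\otimes\dots\otimes Y_t$ is determined by its images $x_1,\dots,x_t$ under the counit projections, since it is the composite of $x_1\otimes\dots\otimes x_t$ with the iterated comultiplication. Families $x_1,\dots,x_t$ arising in this way are called \emph{independent}. Independence is preserved by passing to subfamilies, and by applying comonoid morphisms to disjoint subfamilies.

The elements of a bimonoid $Y$ lie in the convolution monoid $\M(X,Y)$, whose product and unit we denote by $x\cdot y$ and $1$. A product of independent elements is again an element. In the case of spans, elements are arrows, independent means composable, and $1$ stands for an identity arrow. In either case, equality of morphisms of $\C$ can be tested on elements (letting $X$ vary).

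By (b), each element $x$ of $S_n$ is uniquely a decreasing product $\prod_Cs_C(x^C)$ with independent \emph{coordinates} $x^C$.

\begin{proposition}\label{prop:standard}
Let $(\C,\mathcal S)$ be standard and let $S\in\Fact^l_r(\C)$.
\begin{itemize}
\item[(1)] For $0\leq i\leq n\leq r$, the joint kernel $K^i_n$ of $\partial_{i+1},\dots,\partial_n$ on $S_n$ exists. It is the product of the factors of $P_n$ labelled by the letters containing $\{i+1,\dots,n\}$. In particular, $K^0_n$ is $N_n$ for $n\leq l$ and $I$ for $n>l$; and for $1\leq i\leq n$ there is an isomorphism
\begin{equation}\label{eq:K}
K_n^{i-1}\otimes K_{n-1}^{i-1}\to K_n^i,\qquad (x,y)\mapsto x\cdot\sigma_{i-1}y .
\end{equation}
\item[(2)] The functor \eqref{eq:emb} is an equivalence.
\item[(3)] If $r\geq2l$, then $S$ is regular.
\end{itemize}
\end{proposition}

\begin{proof}
For a letter $C$ let $\tau_C:[\,|C|\,]\to[n]$ be the injection with image $\{0\}\cup C$. Then $\tau_C^*s_C=\iota$. If $A>C$, then $\alpha_A\tau_C$ misses the positive value $\alpha_A(\max A\triangle C)$, so $\tau_C^*s_A$ is trivial. Consequently,
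\begin{equation}\label{eq:least}
\tau_C^*x=\iota(x^C)\neq1\quad\text{if $C$ is the least letter with }x^C\neq1 .
\end{equation}

(1) If $C\supseteq\{i+1,\dots,n\}$, then $\partial_js_C$ is trivial for all $j>i$. These letters are larger than all others. So if $x$ has a non-trivial coordinate at some other letter, then the letter $C$ in \eqref{eq:least} omits some $j>i$. Then $\tau_C^*$ factors through $\partial_j$, whence $\partial_jx\neq1$. This identifies the kernel. The morphism \eqref{eq:K} merely groups the letters according to whether they contain $i$.

(2) Every span with a leg ending in $I$ belongs to $\mathcal S$. So by (1), $K_n^{n-k}$ has the universal property of $S_n^{(k)}$. The reflection property required in \cite[Definition 3.1]{I} is void for spans. For comonoids it holds because the inclusions $K^{i-1}_n\to K^i_n$ split in $\C$, and $\mathcal S$ is closed under post-composition. Finally, \eqref{eq:y} is \eqref{eq:K}.

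(3) To check (c), put $z:=s_B(b)\cdot s_A(a)$ for independent $b,a$. If $B\neq\emptyset$, then $\tau_C^*z=1$ for all $C<B$. So these coordinates of $z$ are trivial by \eqref{eq:least}. If $B=\emptyset$, suppose that the least non-empty $C$ with $z^C\neq1$ is smaller than $A=\ord n$. Then $\iota(z^C)\cdot s_\emptyset(z^\emptyset)=\tau_C^*z=s_\emptyset(b)$, against the uniqueness of coordinates.

To check (d), we recover each coordinate $x^C$ of an element $x$ of $P_n$ from a suitable $\theta_{v(n)}x$. Let $\theta:[k]\to[n]$ be the injection with image $\bigcup_{c\in C}\{c-1,c\}$, to which $0$ is added if $|C|<l$. (Such unions of adjacent pairs are familiar from the higher Segal conditions; cf.\ \cite{DJW}.) Then $k<2l$. Consider the intervals $J_t:=\{\theta(t-1)+1,\dots,\theta(t)\}$ for $t\in\ord k$. Those which meet $C$ are singletons. For any letter $A$ put $\bar A:=\{t\mid A\cap J_t\neq\emptyset\}$.

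By (1), $\partial_0$ restricts to morphisms $D:N_p\to N_{p-1}$. Hence the factor of $\theta_{v(n)}x$ labelled by $A$ is $1$, $s_{\bar A}(x^A)$ or $s_{\bar A}(Dx^A)$. It is $1$ if $A$ has an element above $\theta(k)$, and it is $s_{\bar C}(x^C)$ if $A=C$.

Suppose that $A\neq C$ labels a non-trivial factor, and put $i:=\max A\triangle C$. Then $i\leq\theta(k)$. Also $i>\theta(0)$, since otherwise $|C|=l$ and $A\supsetneq C$. So $i\in J_t$ for some $t$. It follows that $\max\bar A\triangle\bar C=t$, and that $\bar A>\bar C$ if and only if $A>C$.

The sets $L_t:=\{E\mid\max E\triangle\bar C=t\}$ and $\{\bar C\}$ cut the letters of degree $k$ into intervals. As $A$ decreases, $i$ decreases weakly while $A>C$, and increases weakly while $A<C$. So the non-trivial factors run through these intervals in decreasing order. Moreover, $L_t$ consists of the letters having a prescribed intersection $F$ with $\{t,\dots,k\}$. Hence the elements whose coordinates outside $L_t$ are trivial form a submonoid, namely the image of $K^{t-1}_{t-1+|F|}$ under $\alpha^*_{\ord{t-1}\cup F}$. Multiplying the factors within each $L_t$, we conclude that the $\bar C$-coordinate of $\theta_{v(n)}x$ is $x^C$.
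\end{proof}

\section{Invertibility of some canonical elements}\label{sec:inv}

In this section $\C$ is the category of comonoids in a symmetric monoidal category $\M$, and $S\in\Fact^l_\infty(\C)$. Invertibility of an element of $S_n$ is meant in the convolution monoid $\M(X,S_n)$. The inverse need not be a comonoid morphism.

By \eqref{eq:K}, each element $x$ of $S_n$ can be written uniquely as
\[
x=x_0\cdot\sigma_0x_1\cdot\sigma_1x_2\cdots\sigma_{n-1}x_n,\qquad x_0\in K^0_n,\quad x_j\in K^{j-1}_{n-1}\ \ (j\geq1),
\]
with independent \emph{components} $x_j$. We denote by $x_{\leq i}\in K^i_n$ the product of the factors up to the one containing $x_i$. Since $K^i_n$ is a submonoid, for $y\in K^i_n$ independent of $x$ we have
\begin{equation}\label{eq:left}
(y\cdot x)_{\leq i}=y\cdot x_{\leq i},\qquad (y\cdot x)_j=x_j\quad(j>i).
\end{equation}
The simplicial identities give $\partial_ix_{\leq i}=x_i$ for $i\geq1$; in particular $\partial_nx=x_n$. For $0\leq i<n$ they give
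\[
\partial_ix=\partial_ix_{\leq i}\cdot x_{i+1}\cdot\sigma_i\partial_ix_{i+2}\cdots\sigma_{n-2}\partial_ix_n .
\]
Therefore, for $1\leq i<j\leq n$,
\begin{equation}\label{eq:faces}
(\partial_0x)_0=\partial_0x_0\cdot x_1,\qquad(\partial_ix)_{\leq i}=x_i\cdot x_{i+1},\qquad(\partial_ix)_{j-1}=\partial_ix_j .
\end{equation}
The \emph{last gap} of a letter $E\neq\ord n$ is $\max(\ord n\setminus E)$. If it is $i$, then all components of $s_E(y)$ except the $i$-th one are trivial.

\begin{lemma}\label{lem:normal}
Let $0\leq i<n$, and let $x\in S_n$ and $y\in K^i_n$ be independent. Then $x\cdot y=y'\cdot x$ for some $y'\in K^i_n$ independent of $x$. In particular, $(x\cdot y)_j=x_j$ for $j>i$.
\end{lemma}

\begin{proof}
We use induction on $n-i$, for all $n$ at once. In $S_{n+1}$ put $\tilde x:=\sigma_{i+1}x$ and $z:=\tilde x\cdot\sigma_iy$. Note that $\tilde x_{\leq i+1}=1$ and $\sigma_iy\in K^{i+1}_{n+1}$. We claim that $z_j=\tilde x_j$ for $j\geq i+2$.

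If $n-i=1$, this follows by applying $\partial_{n+1}$. Otherwise it holds for $j>i+2$ by the induction hypothesis, since $\sigma_iy\in K^{i+2}_{n+1}$. We have $\tilde x_{i+3}=\sigma_{i+1}x_{i+2}$ and $\partial_{i+2}z=\partial_{i+2}\tilde x$. So by \eqref{eq:faces},
\[
z_{i+2}\cdot\sigma_{i+1}x_{i+2}=\tilde x_{i+2}\cdot\sigma_{i+1}x_{i+2}.
\]
Here $z_{i+2},\tilde x_{i+2}\in K^{i+1}_n$ and $x_{i+2}\in K^{i+1}_{n-1}$. Hence $z_{i+2}=\tilde x_{i+2}$ by \eqref{eq:K}, which proves the claim.

Thus $z=z_{\leq i+1}\cdot\tilde x$ with independent factors. Applying $\partial_{i+1}$, we obtain $x\cdot y=z_{i+1}\cdot x$. The last assertion follows by \eqref{eq:left}.
\end{proof}

\begin{corollary}\label{cor:unit}
Let $n\geq1$.
\begin{itemize}
\item[(1)] If $x\in S_n$ and $y\in K^{n-1}_n$ are independent and $x\cdot y$ is invertible, then so are $x$ and $y$.
\item[(2)] Let $\pi:S_n\to S_n$ be the morphism which replaces the $0$-th component by $1$. Then the relation $x\equiv x'$, defined by $\pi x=\pi x'$, is a congruence on the monoid $\M(X,S_n)$.
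\end{itemize}
\end{corollary}

\begin{proof}
(1) Since $x\cdot y=y'\cdot x$, the element $x$ has both a right and a left inverse.

(2) For independent $x,x'$, Lemma \ref{lem:normal} gives
\[
x\cdot x'=x_0\cdot\pi x\cdot x'_0\cdot\pi x'=x_0\cdot y'\cdot\pi x\cdot\pi x'
\]
with $y'\in K^0_n$ and independent factors. So $\pi(x\cdot x')=\pi(\pi x\cdot\pi x')$ by \eqref{eq:left}. Applied to the two projections of $S_n\otimes S_n$, this says $\pi m=\pi m(\pi\otimes\pi)$, which implies the claim.
\end{proof}

We turn to the products which underlie the Peiffer pairings of a simplicial group \cite{CC,MP}. Fix independent elements $b\in N_q$ and $a\in N_p$. A pair of letters with $|B|=q$, $|A|=p$ and $A\cup B=\ord n$ is encoded by its \emph{pattern} $w=w_1\dots w_n$. Here $w_j$ is $\ta$, $\tb$ or $\td$ according to whether $j$ lies only in $A$, only in $B$, or in both.

For the rest of this section, \emph{all patterns end with $\ta$ and contain $\tb$}. We denote by $h$ the position of the last $\tb$, and by $g$ the position of the last but one, if it exists. We put
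\[
z=z(w):=s_B(b)\cdot s_A(a),\qquad c_j:=(\partial_jz)_{\leq j}=z_j\cdot z_{j+1}\quad(1\leq j<n).
\]
If $g$ exists, we write $x^\circ:=x_{\leq g-1}$ for elements $x$ of $S_{n-1}$.

A position $1\leq j<n$ is \emph{free} if $\{w_j,w_{j+1}\}=\{\ta,\tb\}$. Swapping these two symbols does not change $\partial_jz$. Otherwise $j$ is \emph{blocked}, and then $\partial_j$ kills $s_A(a)$ or $s_B(b)$.

\begin{proposition}\label{prop:inv}
The following assertions hold.
\begin{itemize}
\item[(1)] $z_j=1$ for $h<j<n$, and $z_n=\partial_ns_B(b)$.
\item[(2)] If $j$ is blocked and $j+1<h$, then $z_j$ and $z_{j+1}$ are invertible.
\item[(3)] If $g=h-1$, then $z_{h-1}$ and $z_h^\circ$ are invertible.
\item[(4)] $z_j$ is invertible for all $2\leq j<h$.
\item[(5)] If $g$ exists, then $z_h\in K^g_{n-1}$, and both $z_h^\circ$ and $c_{h-1}^\circ$ are invertible.
\end{itemize}
\end{proposition}

\begin{proof}
(1) The last gaps of $A$ and $B$ are $h$ and $n$. So Lemma \ref{lem:normal} applies with $i=h$.

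(2) The element $\partial_jz$ is $1$, $s_{\bar A}(a)$ or $s_{\bar B}(b)$. The last gaps $h-1$ of $\bar A$ and $n-1$ of $\bar B$ exceed $j$. So $z_j\cdot z_{j+1}=c_j=1$, and Corollary \ref{cor:unit}~(1) applies.

(3) Whenever $g$ exists and $h-1$ is blocked, we have $\partial_{h-1}z=s_{\bar A}(a)$, where $\bar A$ has last gap $g$. Hence in this case
\begin{equation}\label{eq:blocked}
c_{h-1}\in K^g_{n-1}\qquad\text{and}\qquad c_{h-1}^\circ=1 .
\end{equation}
If $g=h-1$, then also $z_{h-1}\in K^{g-1}_{n-1}$. So $z_{h-1}\cdot z_h^\circ=c^\circ_{h-1}=1$ by \eqref{eq:left}, and Corollary \ref{cor:unit}~(1) applies again.

(4) We use downward induction on $j$, for all patterns with the given $h\geq3$ at once.

For $j=h-1$, parts (2) and (3) leave only the case $w_{h-2}w_{h-1}w_h=\tb\ta\tb$. Then $g=h-2$ and
\[
z_{h-1}=z_{h-1}^\circ\cdot\sigma_{g-1}\partial_gz_{h-1}.
\]
We show that both factors are invertible. Let $z'$ and $z''$ belong to the patterns in which these three symbols are replaced by $\tb\tb\ta$ and by $\ta\tb\tb$, respectively. Since $\partial_gz=\partial_gz''$, \eqref{eq:faces} gives $\partial_gz_{h-1}=\partial_gz''_{h-1}$. This is invertible by (3). Since $\partial_{h-1}z=\partial_{h-1}z'$, and $z'_h=1$ by (1), we have $z_{h-1}\cdot z_h=z'_{h-1}$. So by \eqref{eq:left},
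\[
z_{h-1}^\circ\cdot(\sigma_{g-1}\partial_gz_{h-1}\cdot z_h)^\circ=(z'_{h-1})^\circ .
\]
The right hand side is invertible by (3). Hence so is $z^\circ_{h-1}$, by Corollary \ref{cor:unit}~(1).

Now let $2\leq j\leq h-2$. By (2) we may assume that both $j-1$ and $j$ are free. Let $z'$ belong to the pattern obtained by swapping at $j$. It has the same $h$, and its position $j-1$ is blocked. In the equality $z_j\cdot z_{j+1}=z'_j\cdot z'_{j+1}$, the element $z'_j$ is invertible by (2), while $z_{j+1}$ and $z'_{j+1}$ are invertible by induction. So $z_j$ is invertible.

(5) We use induction on $h-g$. The case $h-g=1$ is contained in (3) and \eqref{eq:blocked}.

Let $h-g>1$. First, $c_{h-1}\in K^g_{n-1}$ and $c^\circ_{h-1}$ is invertible. If $h-1$ is blocked, this is \eqref{eq:blocked}. Otherwise $c_{h-1}=z'_{h-1}$ by (1), where $z'$ belongs to the pattern obtained by swapping at $h-1$, and the induction hypothesis applies.

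For $g<i\leq h-2$ we have $i,i+1\in A$. So \eqref{eq:faces} gives $\partial_iz_{h-1}=(\partial_is_B(b))_{h-2}=1$. Thus $z_{h-1}\in K^g_{n-1}$, and $c_{h-1}=z_{h-1}\cdot z_h$ shows that also $z_h\in K^g_{n-1}$.

Put $x:=z_{h-1}\cdot z_h^\circ\in K^g_{n-1}$. Then $c_{h-1}=x\cdot\sigma_{g-1}\partial_gz_h$, so $x^\circ=c^\circ_{h-1}$ by \eqref{eq:K}. Therefore
\[
z_{h-1}\cdot z_h^\circ=x^\circ\cdot\sigma_{g-1}\partial_gx=c^\circ_{h-1}\cdot\sigma_{g-1}\partial_gz_{h-1}.
\]
Since $z_{h-1}$ is invertible by (4), so is $z^\circ_h$.
\end{proof}

\begin{proposition}\label{prop:unique}
Let $z=z(w)$ be as above, with $n>l$. Suppose that an element $z'$ of $S_n$ has the same faces as $z$, and that $z'_j=1$ for $h<j<n$. Then $z'=z$.
\end{proposition}

\begin{proof}
Since $n>l$, we have $z_0=z'_0=1$. So by \eqref{eq:faces} and Proposition \ref{prop:inv}~(1),
\begin{equation}\label{eq:system}
z_1=z'_1,\qquad z_j\cdot z_{j+1}=z'_j\cdot z'_{j+1}\ \ (1\leq j<n),\qquad z_j=z'_j\ \ (j>h).
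\end{equation}
This settles the case $h=1$, so let $h\geq2$. We solve the equations \eqref{eq:system} from either end.

\emph{From the left.} If $z_1$ is invertible, then so are $z_1,\dots,z_{h-1}$, and successive cancellation gives $z=z'$. In any case $z_1\in K^0_{n-1}$, so $z_1\equiv1$ for the congruence of Corollary \ref{cor:unit}~(2). The same cancellation in the quotient monoid gives $\pi z_j=\pi z'_j$ for all $j\geq1$.

\emph{From the right.} We claim that
\begin{equation}\label{eq:down}
\text{if $z_{j+1}=z'_{j+1}$, and $z_{j+1}$ or $(c_j)_0$ is invertible, then $z_j=z'_j$.}
\end{equation}
The first case is clear. In the second case put $y:=(\pi z_j\cdot z_{j+1})_0$. By \eqref{eq:left}, $(z_j)_0\cdot y=(c_j)_0=(z'_j)_0\cdot y$. By Corollary \ref{cor:unit}~(1), $y$ is invertible. So $(z_j)_0=(z'_j)_0$, and the other components are already known to agree.

\emph{The case $h\geq3$.} If position 1 is blocked, then $z_1$ is invertible by Proposition \ref{prop:inv}~(2), and we are done. Otherwise $g$ exists, and so does the position $g'$ of the last but one $\ta$.

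We show first that $z_h=z'_h$. If $h<n-1$, then $z_{h+1}=1$ and \eqref{eq:down} applies. If $h=n-1$, then
\[
c_h=\partial_{n-1}z=s_{\bar B}(b)\cdot s_{\bar A}(a)=z_h\cdot s_{\bar B}(b),
\]
where $\bar B$ and $\bar A$ have last gaps $g'$ and $g$. If $g'<g$, the first product shows that $(c_h)_0=1$. If $g'>g$, the second product and Proposition \ref{prop:inv}~(5) show that $(c_h)_0=(z_h)_0=(z_h^\circ)_0$. This is invertible by Corollary \ref{cor:unit}~(1), since $z_h^\circ$ is. Either way \eqref{eq:down} applies.

Next, $(c_{h-1})_0$ is invertible because $c^\circ_{h-1}$ is. So $z_{h-1}=z'_{h-1}$. For $j=h-2,\dots,2$ we use \eqref{eq:down} together with Proposition \ref{prop:inv}~(4).

\emph{The case $h=2$.} Only $z_2=z'_2$ is in question. If $n>3$, then $z_3=1$ and \eqref{eq:down} applies. For $n=3$ there are three patterns.
\begin{itemize}
\item[-] For $\tb\tb\ta$, the element $z_1$ is invertible by Proposition \ref{prop:inv}~(3).
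\item[-] For $\td\tb\ta$, we have $\partial_0z=\partial_0z''$, where $z'':=s_{\{1,2\}}(b)\cdot s_{\{3\}}(Da)$ has the pattern $\tb\tb\ta$. By \eqref{eq:faces}, $z_1=z''_1$, which is invertible.
\item[-] For $\ta\tb\ta$, we have $z_3=z'_3=\sigma_0b$. So $(z_2)_0=(c_2)_0=(z'_2)_0$ by \eqref{eq:K}, and we know that $\pi z_2=\pi z'_2$. \qedhere
\end{itemize}
\end{proof}

\section{Equivalence of simplicial monoids of Moore length $l$ and their truncations}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\C$ be a monoidal category and let $l\geq1$.
\begin{itemize}
\item[(1)] Truncation is an equivalence from the full subcategory of regular objects in $\Fact^l_\infty(\C)$ to the full subcategory of regular objects in $\Fact^l_{2l}(\C)$.
\item[(2)] Let $(\C,\mathcal S)$ be standard, so that monoids are small categories with a fixed set of objects, or bimonoids in an arbitrary symmetric monoidal category. Then the truncation functors are equivalences between the following categories.
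\begin{itemize}
\item[(i)] $\Moore^l_{\mathcal S}(\C)$, whose

\underline{objects} are the simplicial monoids of Moore length $l$ for which all morphisms $y_{(n,k)}$ are invertible;

\underline{morphisms} are all morphisms of simplicial monoids.
\item[(ii)] The category whose

\underline{objects} are the $2l$-truncated simplicial monoids for which the kernels $S_n^{(k)}$ exist, the morphisms $y_{(n,k)}$ are invertible for $n\leq2l$, and $S_n^{(n)}\cong I$ for $l<n\leq2l$;

\underline{morphisms} are all morphisms of $2l$-truncated simplicial monoids.
\item[(iii)] The category whose

\underline{objects} are the $l$-truncated simplicial monoids which admit an extension to an object of {\rm(ii)};

\underline{morphisms} are all morphisms of $l$-truncated simplicial monoids.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{proof}
Any morphism $f:S\to S'$ in $\Fact^l_\infty(\C)$ satisfies
\begin{equation}\label{eq:f}
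f_ns_{v(n)}=s'_{v(n)}f_{v(n)} .
\end{equation}
So truncation at any degree $r\geq l$ is faithful. For a morphism $f$ between the truncations, we use \eqref{eq:f} as the definition of $f_n$ for $n>r$.

(1) Let $S$ and $S'$ be regular, and let $f$ be a morphism of their $2l$-truncations. For $\theta:[k]\to[n]$ with $k<2l$, the morphism $\theta^*s_{v(n)}=\theta_{v(n)}$ is expressed in terms of the truncation. Hence $\theta^*f_n=f_k\theta^*$. By (d), these monoid morphisms $\theta^*$ are jointly monic on $S'_n$. It follows that the $f_n$ are monoid morphisms commuting with all simplicial operators. So truncation is full.

For essential surjectivity, take a regular object $T$ of $\Fact^l_{2l}(\C)$. For all $n$ put $S_n:=P_n$, and abbreviate $\theta_{v(n)}:S_n\to T_k$ to $\theta^\sharp$. As the multiplication of $S_n$ take the morphism $\nu_{v(n)v(n)}$ of Lemma \ref{lem:collect}, and as its unit take the product of the units. By that lemma, every $\theta^\sharp$ preserves multiplication and unit. So $S_n$ is a monoid by (d).

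Next we construct the simplicial operators. Any $\chi:[n']\to[p]$ with $p\leq l$ factors as $\mu\alpha_U$, where $\mu$ is injective. Define
\[
\widehat\chi:\ T_p\xrightarrow{\ \mu^*\ }T_{|U|}\cong P_{|U|}\longrightarrow P_{n'},
\]
where the last arrow inserts units at the letters not contained in $U$. Then $\theta^\sharp\widehat\chi=(\chi\theta)^*$. For an arbitrary $\psi:[n']\to[n]$, let $\psi^*:S_n\to S_{n'}$ be the $*$-product of the morphisms $\widehat{\alpha_A\psi}\,\iota$, as $A$ runs through $v(n)$. Then
\[
\theta^\sharp\psi^*=(\psi\theta)^\sharp .
\]
By (d), this implies that $\psi^*$ is a monoid morphism and that it is functorial in $\psi$. So $S$ is a simplicial monoid.

For $n\leq2l$, the isomorphisms $s_{v(n)}:S_n\to T_n$ of $T$ satisfy $\theta^*s_{v(n)}=\theta^\sharp$. By (d) again, they identify the truncation of $S$ with $T$. Transport the morphisms $\iota$ to $S$ along this identification. For every $n$, the morphism $P_n\to S_n$ occurring in condition (b) for $S$ is the identity, since its composite with each $\theta^\sharp$ is $\theta^\sharp$. Conditions (a), (c) and (d) refer only to $T$. So $S$ is a regular object extending $T$.

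(2) The argument of Example \ref{ex:Bohm} applies to truncated objects too. Hence by Proposition \ref{prop:standard}, the categories (i) and (ii) are equivalent to $\Fact^l_\infty(\C)$ and $\Fact^l_{2l}(\C)$, and all of their objects are regular. By part (1), they are equivalent to each other. In particular, truncation from (i) to (iii) is essentially surjective. It is faithful, and it remains to prove that it is full.

Let $f$ be a morphism between the $l$-truncations of $S$ and $S'$. Let $n>l$, and assume inductively that $f_0,\dots,f_{n-1}$ form a morphism of truncated simplicial monoids. Under the isomorphisms (b), the unit and the degeneracies act by inserting units. So $f_n$ is unital and commutes with the degeneracies into degree $n$. It commutes with the faces too, since $\partial_is_{v(n)}$ is expressed in terms of the $(n-1)$-truncation. Grouping the letters by their last gap, we see also that
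\begin{equation}\label{eq:fcomp}
(f_nx)_j=f_{n-1}(x_j)\qquad(1\leq j\leq n).
\end{equation}

To see that $f_n$ is multiplicative, it is enough to prove that
\begin{equation}\label{eq:goal}
f_n\big(s_B(b)\cdot s_A(a)\big)=s'_B(fb)\cdot s'_A(fa)
\end{equation}
for all letters $B<A$ with $A\cup B=\ord n$, and all independent $b,a$. Indeed, since $s'_{v(B,A)}$ is monic, \eqref{eq:goal} says that $f$ commutes with $\rho_{B,A}$. For pairs with a smaller union this holds by the induction hypothesis. Then $f$ commutes with $\nu_{v(n)v(n)}$, which is the multiplication in degree $n$ by Lemma \ref{lem:collect}.

Consider first the case of comonoids. Since $n>l$, neither $A$ nor $B$ is equal to $\ord n$. So their pattern has the form $w\td^k$, where $w$ ends with $\ta$ and contains $\tb$.

Suppose that $k=0$. The two sides of \eqref{eq:goal} have the same faces, by the induction hypothesis. By \eqref{eq:fcomp} and Proposition \ref{prop:inv}~(1) for $S$, the $j$-th component of the left hand side is trivial for $h<j<n$. So Proposition \ref{prop:unique} for $S'$ proves \eqref{eq:goal}.

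If $k>0$, replace $S$ by the simplicial monoid $i\mapsto K^i_{i+k}$, whose operators in degree $i$ are the restrictions of $\partial_0,\dots,\partial_i$ and $\sigma_0,\dots,\sigma_i$. Replace $S'$ likewise. By Proposition \ref{prop:standard}~(1), these are objects of $\Fact^{l-k}_\infty(\C)$, with $N_{i+k}$ in place of $N_i$; note that $k<|A|\leq l$. In them, \eqref{eq:goal} is the identity for the pattern $w$, in degree $n-k>l-k$. So the same argument applies.

Finally, consider the case of spans. As $A$ and $B$ are non-empty, the composable arrows $b$ and $a$ are endomorphisms of the same object. The endomorphism monoids of this object in the categories $S_i$, and in the categories $S'_i$, form objects of $\Fact^l_\infty(\mathsf{Set})$. So \eqref{eq:goal} follows from the case $\M=\mathsf{Set}$ of the above.
\end{proof}

\begin{example}\label{ex:one}
Let $l=1$, and let $\C$ and $\mathcal S$ be as in \cite[Theorem 3.1]{III}. Condition (c) is void, since $v(B,A)=v(n)$ for both pairs in question. The simplicial monoids of that theorem are nerves of relative categories. They satisfy (d), because the projections $S_1\,\Box_{S_0}\cdots\Box_{S_0}\,S_1\to S_1$ are jointly monic. The data of a relative category constitute the 2-truncation of its nerve. So the equivalence of \cite{III} is the restriction of Theorem \ref{thm:main}~(1) to full subcategories.

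Even for $l=1$ this restriction is proper. For bimonoids, condition (b) of \cite[Theorem 3.1]{III} forces $S_0$ to be cocommutative. On the other hand, the constant simplicial object on any bimonoid belongs to $\Moore^1_{\mathcal S}(\C)$.
\end{example}

\begin{example}\label{ex:EM}
Let $H$ be a commutative bimonoid. To a finite pointed set assign the monoidal product of copies of $H$ labelled by its non-base points. A pointed map acts by multiplying along its fibres, and by applying the counit over the base point. Applying this functor to $\Delta^l/\partial\Delta^l$ gives the familiar simplicial bimonoid $K(H,l)$. It satisfies (a) and (b) with $N_l=H$ and $N_k=I$ for $k<l$. So for every $l$, Theorem \ref{thm:main}~(2) covers simplicial bimonoids with non-trivial $N_l$ which are neither cocommutative nor Hopf.
\end{example}

\begin{example}\label{ex:exotic}
Let $l\geq2$, and let $H$ be the monoid $(\{0,1\},\vee,0)$ in $\mathsf{Set}$. In terms of components, $K(H,l)_{l+1}=H^{l+1}$, and the faces of an element $x$ are
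\[
x_1,\quad x_1\vee x_2,\quad\dots,\quad x_l\vee x_{l+1},\quad x_{l+1}.
\]
If $x_1=x_3=1$, then they do not determine $x_2$.

Define a second product of $x$ and $x'$ in $H^{l+1}$, which agrees with $x\vee x'$ except that its second entry is
\[
x_2\vee x'_2\vee(x_3\wedge x'_1).
\]
It is unital, and it is associative by distributivity. The faces remain multiplicative, since the new term is absorbed by $x'_1$ in $\partial_1$ and by $x_3$ in $\partial_2$. The degeneracies, which are the coordinate inclusions, remain multiplicative too. The product $\sigma_0x_1\cdots\sigma_lx_{l+1}$ is still equal to $x$.

We obtain an object $T$ of $\Fact^l_{l+1}(\mathsf{Set})$ with the same $l$-truncation as $K(H,l)$, for which $T_{l+1}$ is not commutative. By Theorem \ref{thm:main}~(2), any extension of $T$ to an object of $\Fact^l_\infty(\mathsf{Set})$ would be isomorphic to the commutative $K(H,l)$. So there is no such extension. Thus for $l\geq2$, the degree $2l$ in Theorem \ref{thm:main} cannot be replaced by $l+1$, as it can be for groups \cite{Con}. In particular, $2l$ is optimal for $l=2$. It is optimal for $l=1$ as well, because there are pre-crossed modules of groups which are not crossed modules.
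\end{example}

\begin{thebibliography}{99}

\bibitem{Ant} E. R. Antokoletz, \emph{Nonabelian Dold--Kan decompositions for simplicial and symmetric-simplicial groups}, arXiv:1012.1313.

\bibitem{I} G. B\"ohm, \emph{Crossed modules of monoids I. Relative categories}, Appl. Categ. Structures 27 (2019), 641--662. Numbering as in arXiv:1803.03418.

\bibitem{II} G. B\"ohm, \emph{Crossed modules of monoids II. Relative crossed modules}, Appl. Categ. Structures 28 (2020), 601--653.

\bibitem{III} G. B\"ohm, \emph{Crossed modules of monoids III. Simplicial monoids of Moore length 1}, Appl. Categ. Structures 29 (2021), 1--29. Numbering as in arXiv:1803.04622.

\bibitem{Bourn} D. Bourn, \emph{Moore normalization and Dold--Kan theorem for semi-abelian categories}, in: Categories in algebra, geometry and mathematical physics, Contemp. Math. 431, 2007.

\bibitem{CC} P. Carrasco and A. M. Cegarra, \emph{Group-theoretic algebraic models for homotopy types}, J. Pure Appl. Algebra 75 (1991), 195--235.

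\bibitem{Con} D. Conduch\'e, \emph{Modules crois\'es g\'en\'eralis\'es de longueur 2}, J. Pure Appl. Algebra 34 (1984), 155--178.

\bibitem{DJW} T. Dyckerhoff, G. Jasso and T. Walde, \emph{Simplicial structures in higher Auslander--Reiten theory}, Adv. Math. 355 (2019).

\bibitem{Emir} K. Emir, \emph{The Moore complex of a simplicial cocommutative Hopf algebra}, Theory Appl. Categ. 37 (2021); arXiv:1905.09620.

\bibitem{EP} K. Emir and J. Paseka, \emph{Braided Hopf crossed modules through simplicial structures}, arXiv:2003.02058.

\bibitem{GSV} M. Gran, F. Sterck and J. Vercruysse, \emph{A semi-abelian extension of a theorem by Takeuchi}, J. Pure Appl. Algebra 223 (2019).

\bibitem{Hall} P. Hall, \emph{A contribution to the theory of groups of prime-power order}, Proc. London Math. Soc. (2) 36 (1934), 29--95.

\bibitem{MP} A. Mutlu and T. Porter, \emph{Applications of Peiffer pairings in the Moore complex of a simplicial group}, Theory Appl. Categ. 4 (1998), 148--173.

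\bibitem{Pat} A. Patchkoria, \emph{Crossed semimodules and Schreier internal categories in the category of monoids}, Georgian Math. J. 5 (1998), 575--581.

\bibitem{SZ} A. Sciandra and Z. Zuo, \emph{On the semi-abelianness of cocommutative Hopf monoids}, arXiv:2603.22200.

\end{thebibliography}

\end{document}
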